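\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\av{\alpha^\vee}
\newcommand\Qv{Q^\vee}
\newcommand\tA{{\widetilde A}}
\newcommand\tw{{\widetilde w}}
\newcommand\ts{{\tilde s}}
\newcommand\bs{{\mathbf s}}
\newcommand\pa{{\mathrm{pa}}}
\newcommand\g{{\mathfrak g}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
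\title{\bf An elementary proof of the regularity\\ of quantum $\tau$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroki showed that the $\tau$-functions of the quantum birational Weyl
group actions are polynomials. His proof uses translation functors and,
in the $q$-difference case, the Etingof--Kazhdan functor. We derive the
theorem from the commutation formula for powers of $e_i$ and $f_i$,
applied inside a single Verma module. No tensor product is formed, and
one argument covers the Kac--Moody case and the $q$-difference case.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In \cite{K08} and \cite{K12}, Kuroki quantized the birational Weyl group
actions of Noumi and Yamada \cite{NY} together with their
$\tau$-functions. The main result of \cite{K12}, Theorems 2.11 and 2.13
there, says that the quantum $\tau$-functions are regular: all the
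denominators produced by the action cancel. We shall give a short proof
of this result in its full generality (Theorem \ref{thm:main}).

\subsection{Classical case}

Let $W$ be the Weyl group of a symmetrizable generalized Cartan matrix
(GCM). Noumi and Yamada start from elements $f_i$ of a Poisson algebra
that satisfy the Serre relations for the Poisson bracket. They let $W$
act birationally on the $f_i$, on parameters $\av_i$, and on monomials
$\tau^\mu$ indexed by weights. By Theorem 1.3 of \cite{NY}, if $\mu$ is
dominant, then $w(\tau^\mu)$ equals $\tau^{w(\mu)}$ times a polynomial
in the parameters, the $f_i$, and their iterated brackets. These
polynomials generalize special polynomials attached to the Painlev\'e
equations. The proof uses the action of the Kac--Moody group on
integrable highest weight modules.

\subsection{Quantum case}

After quantization, the $f_i$ are the Chevalley generators of the lower
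triangular part $U_-$ of $U(\g)$ or $U_q(\g)$, and $s_i$ acts through
conjugation by a fractional power $f_i^{\av_i}$. Kuroki reduces
regularity to the divisibility
\begin{equation}\label{eq:intro}
 F_w(\lambda+\mu)\in U_-F_w(\lambda)
 \qquad(\text{$\lambda,\mu$ dominant},\ w\in W),
\end{equation}
where $F_w(\lambda)$ is the monomial in the $f_i$ that produces the
singular vector of weight $w(\lambda+\rho)-\rho$ in the Verma module
$M(\lambda)$. For $U(\g)$ he deduces \eqref{eq:intro} from the block
decomposition of the category $\mathcal O$ and the translation functors
of Deodhar, Gabber, and Kac \cite{DGK}, together with the uniqueness of
embeddings of Verma modules. For $U_q(\g)$ he specializes $q$ and
transports the resulting submodules by the tensor functor of Etingof and
Kazhdan \cite{EK}. We know of no other proof in the literature.

Our idea is to apply $F_w(\lambda+\mu)$ to the highest weight vector of
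$M(\lambda)$ rather than to that of $M(\lambda+\mu)$. The resulting
vector need not be singular, but it is killed by
$e_j^{\bra\av_j,\mu\ket+1}$ for every $j$. We call such vectors
$\mu$-singular. Substituting two values of one exponent into the
commutation formula \eqref{eq:comm} gives all that we need to know about
them (Lemma \ref{lem:key}), and \eqref{eq:intro} follows by induction on
the length of $w$. The argument runs as follows:
\begin{align*}
 &\text{commutation formula for $e_i^a$ and $f_i^b$}\\
 &\implies\text{divisibility \eqref{eq:intro}}
   &&\text{(Section \ref{sec:div})}\\
 &\implies\text{regularity of the quantum $\tau$-functions}
   &&\text{(Section \ref{sec:proof}).}
\end{align*}
Apart from identities for $q$-numbers, we quote two textbook facts:
Verma modules are free over $U_-$, and the coroots attached to a reduced
expression are positive.

Several of the ideas are borrowed. The reduction to \eqref{eq:intro} is
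Kuroki's (Section 2.4 of \cite{K12}); we prove it again, in a shorter
form. The induction is modelled on Verma's construction of embeddings
\cite{Verma} and on the construction of Shapovalov elements \cite{Sh};
see Chapter 4 of \cite{Hum} and, for a recent account, \cite{Musson}.
The case $\mu=0$ of Lemma \ref{lem:key} is the $\mathfrak{sl}_2$ step of
those constructions. The equations that define $\mu$-singular vectors
are those by which Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV}
describe tensor product multiplicities.

The closest earlier mechanism is that of the dynamical Weyl group
(\cite{TV} and Section 4.1 of \cite{EV}). There an intertwiner
$M(\lambda')\to M(\lambda)\otimes V$, with $V$ integrable and $\lambda'$
sufficiently dominant, is restricted to Verma submodules one reflection
at a time. That restriction property could replace the translation
functor in Kuroki's proof. Our argument also dispenses with the module
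$V$, the coproduct, and the intertwiner.

\subsection{Conventions}

We treat two cases at once. In {\em the Kac--Moody case} the ground
field is $\K=\C$, and in {\em the $q$-difference case} it is $\K=\C(q)$.
Algebras are associative and unital, and $\Ad(g)$ denotes the map
$x\mapsto gxg^{-1}$. The index set $I$ of the GCM is taken to be finite.
This costs nothing, since each $\tau$-function involves only finitely
many indices.

\section{Quantum birational Weyl group actions}

This section recalls the setting of \cite{K12} and proves three easy
lemmas about it.

\subsection{GCM and Weyl group}

Fix a GCM $[a_{ij}]_{i,j\in I}$ and positive integers $d_i$ with
$d_ia_{ij}=d_ja_{ji}$. Let $\Qv$ be a free $\Z$-module and
$P=\Hom(\Qv,\Z)$. We are given simple coroots $\av_i\in\Qv$, simple
roots $\alpha_i\in P$, and fundamental weights $\Lambda_i\in P$, with
$\bra\av_i,\alpha_j\ket=a_{ij}$ and $\bra\av_i,\Lambda_j\ket=\delta_{ij}$.
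Put $\rho=\sum_i\Lambda_i$, and let $P_+$ be the set of $\lambda\in P$
such that $\bra\av_i,\lambda\ket\geq0$ for all $i$. The Weyl group $W$
acts on $\Qv$ and $P$, preserving the pairing, by
\[
 s_i(\beta)=\beta-\bra\beta,\alpha_i\ket\av_i,\qquad
 s_i(\lambda)=\lambda-\bra\av_i,\lambda\ket\alpha_i .
\]

For $n\in\Z$ put $[n]_i=n$ in the Kac--Moody case, and
$[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ with $q_i=q^{d_i}$ in the
$q$-difference case. For $s\geq0$ put
\[
 [s]_i!=[1]_i\cdots[s]_i,\qquad
 \qbinom{n}{s}_i=\frac{[n]_i[n-1]_i\cdots[n-s+1]_i}{[s]_i!}.
\]
This binomial coefficient is zero if $n=0<s$, and non-zero if $n\geq s$.

\subsection{Dependent variables and Verma modules}

Let $\g$ be the Kac--Moody algebra given by the Chevalley--Serre
presentation. Let $U$ be $U(\g)$ or $U_q(\g)$ according to the case,
with Chevalley generators $e_i,f_i$, and let $U_-$ be the subalgebra
generated by the $f_i$. For $i\neq j$ and $d=-a_{ij}$ we have the Serre
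relation
\begin{equation}\label{eq:serre}
 \sum_{s=0}^{d+1}(-1)^s\qbinom{d+1}{s}_i f_i^{d+1-s}f_jf_i^s=0 .
\end{equation}

\begin{lemma}\label{lem:ore}
 Let $a\in U_-$, $i\in I$, and $m\geq0$. Then $f_i^Na\in U_-f_i^m$ for
 all large $N$.
\end{lemma}

\begin{proof}
 The elements $a$ that have this property for every $m$ form a
 subalgebra containing $f_i$. It also contains $f_j$ for $j\neq i$,
 because repeated use of \eqref{eq:serre} turns $f_i^Nf_j$ into a linear
 combination of the $f_i^sf_jf_i^{N-s}$ with $s\leq d$.
\end{proof}

For $\lambda\in P$, the Verma module $M(\lambda)$ is a $U$-module which
is free over $U_-$ on one vector $v_\lambda$. This vector has weight
$\lambda$ and is killed by all $e_j$ (\cite[Section 9.2]{Kac},
\cite[Section 3.4]{Lus}). The operators $e_j$ and $f_j$ shift weights by
$\alpha_j$ and $-\alpha_j$, and a vector $x$ of weight $\nu$ satisfies
\begin{equation}\label{eq:ef}
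 (e_if_j-f_je_i)x=\delta_{ij}[\bra\av_i,\nu\ket]_i\,x .
\end{equation}
In particular, $Uy=U_-y$ for a weight vector $y$ killed by all $e_j$.

We recall the usual extension of \eqref{eq:ef} to powers (see
\cite[Sections 3.1 and 3.4]{Lus}). Fix $i$ and drop it from the notation.
Put $e^{(a)}=e^a/[a]!$ and $f^{(b)}=f^b/[b]!$, both being zero for
negative exponents. If $x$ has weight $\nu$ and $p=\bra\av_i,\nu\ket$,
then
\begin{equation}\label{eq:comm}
 f^{(b)}e^{(a)}x=\sum_{s=0}^{a}\qbinom{b-a-p}{s}e^{(a-s)}f^{(b-s)}x
 \qquad(a,b\geq0).
\end{equation}
Here is the verification. The case $a=1$ follows from \eqref{eq:ef} by
induction on $b$. To pass from $a$ to $a+1$, apply \eqref{eq:comm} to
$ex$ and move this $e$ to the left by the case $a=1$. With $u=a+1$ and
$c=b-u-p$, the coefficient of $e^{(u-s)}f^{(b-s)}x$ becomes $[u]$ for
$s=0$, and for $s\geq1$ it becomes
\[
 [u-s]\qbinom{c-1}{s}+[u+c-s]\qbinom{c-1}{s-1}=[u]\qbinom{c}{s},
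\]
since $[u-s][c-s]+[s][u+c-s]=[u][c]$. Now divide by $[u]$.

From now on, $A$ is a quotient algebra of $U_-$ without zero divisors in
which every $f_i$ is non-zero. The images of the $f_i$ in $A$, written
with the same letters, are {\em the dependent variables}. Let
$\tA=A[f_i^{-1}\mid i\in I]$ be the Ore localization. We only use that
$\tA$ contains $A$ and that the $f_i$ are invertible in it.

\subsection{Parameter variables and fractional powers}

Let $\tA^P$ be the algebra of all functions $P\to\tA$. We view
$\beta\in\Qv$ as the function $\lambda\mapsto\bra\beta,\lambda\ket$.
Likewise $q^\beta$ and {\em the fractional power} $f_i^\beta$ are the
functions $\lambda\mapsto q^{\bra\beta,\lambda\ket}$ and
$\lambda\mapsto f_i^{\bra\beta,\lambda\ket}$. Let
\[
 R=\K[\av_i\mid i\in I]\qquad\text{or}\qquad R=\K[q^{\pm\av_i}\mid i\in I]
\]
according to the case. We regard $A^\pa=A\otimes R$ and
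$\tA^\pa=\tA\otimes R$ as subalgebras of $\tA^P$. Thus $A^\pa$ consists
of the polynomials in $\{f_i,\av_i\}_{i\in I}$, respectively in
$\{f_i,q^{\pm\av_i}\}_{i\in I}$.

\begin{lemma}\label{lem:conj}
 If $X\in A^\pa$ and $\beta\in\sum_j\Z\av_j$, then
 $f_i^\beta Xf_i^{-\beta}\in\tA^\pa$.
\end{lemma}

\begin{proof}
 Conjugation by $f_i^\beta$ is an algebra homomorphism fixing $R$ and
 $f_i$, so we may take $X=f_j$ with $j\neq i$. Let $\theta=\Ad(f_i)$ and
 multiply \eqref{eq:serre} by $f_i^{-d-1}$ on the right. In the
 Kac--Moody case we get $(\theta-1)^{d+1}f_j=0$, whence
 $f_i^\beta f_jf_i^{-\beta}=\sum_{t=0}^d\binom{\beta}{t}(\theta-1)^tf_j$.
 In the $q$-difference case the $q$-binomial theorem gives
 $\prod_{t=0}^d(\theta-q_i^{d-2t})f_j=0$. Hence $f_j=\sum_tb_t$ with
 $b_t\in\tA$ and $\theta b_t=q_i^{d-2t}b_t$, and
 $f_i^\beta f_jf_i^{-\beta}=\sum_tq_i^{(d-2t)\beta}b_t$.
\end{proof}

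\begin{lemma}\label{lem:dense}
 If $X\in\tA^\pa$ and $X(\lambda)\in A$ for all $\lambda\in P_+$, then
 $X\in A^\pa$.
\end{lemma}

\begin{proof}
 Extend a $\K$-basis of $A$ to one of $\tA$ and expand $X$ in it, with
 coefficients in $R$. The coefficient of a basis vector outside $A$
 vanishes at $\sum_in_i\Lambda_i$ for all integers $n_i\geq0$. It is a
 polynomial in the $n_i$ or a Laurent polynomial in the $q^{n_i}$, so it
 is zero.
\end{proof}

\subsection{The action on the $\tau$-monomials}

Adjoin to $\tA^P$ the shift operators $\tau^\mu$ ($\mu\in P$), subject to
\[
 \tau^\mu\tau^{\mu'}=\tau^{\mu+\mu'},\qquad
 \tau^\mu X=X(\,\cdot+\mu)\,\tau^\mu\quad(X\in\tA^P).
\]
Each $w\in W$ defines an automorphism $\tw$ of
$\bigoplus_{\mu\in P}\tA^P\tau^\mu$ by
$\tw(X\tau^\mu)=(X\circ w^{-1})\,\tau^{w(\mu)}$. Note that
$\tw(f_i^\beta)=f_i^{w(\beta)}$. {\em The quantum birational action} of
the simple reflection $s_i$ is
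\[
 \bs_i=\Ad(f_i^{\av_i})\circ\ts_i .
\]
By the Verma identities, the $\bs_i$ satisfy the defining relations of
$W$ (Section 1.7 of \cite{K12}), and we write $w(\tau^\mu)$ for the
resulting action on $\tau^\mu$. This fact only justifies the notation.
Our proof works with one arbitrary reduced expression and does not use it.

\section{Regularity of the quantum $\tau$-functions}

\subsection{The $\tau$-functions as quotients of monomials}

\begin{definition}
 For $w\in W$ and $\mu\in P_+$, {\em the quantum $\tau$-function}
 $\tau_{(w(\mu))}$ is $w(\tau^\mu)$. It is {\em regular} if it belongs
 to $A^\pa\,\tau^{w(\mu)}$.
\end{definition}

Fix $\mu\in P_+$ and a reduced expression $w=s_{i_\ell}\cdots s_{i_1}$.
Put $w_k=s_{i_k}\cdots s_{i_1}$ and $\beta_k=w_{k-1}^{-1}(\av_{i_k})$.
Since the expression is reduced, each $\beta_k$ is a positive coroot, so
it lies in $\sum_j\Z_{\geq0}\av_j$ \cite[Lemma 3.11]{Kac}. For
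$\lambda\in P$ define
\[
 m_k(\lambda)=\bra\beta_k,\lambda+\rho\ket,\qquad
 F_k(\lambda)=f_{i_k}^{m_k(\lambda)}\cdots f_{i_1}^{m_1(\lambda)},\qquad
 F_0(\lambda)=1 .
\]
These monomials are elements of $\tA$. For $\lambda\in P_+$ the exponents
are non-negative, and we use the same symbols for the corresponding
monomials in $U_-$. Define $X_k\in\tA^P$ by
\[
 X_k(\lambda)=F_k(\lambda+\mu)\,F_k(\lambda)^{-1}.
\]

Since $w_k^{-1}(\av_{i_k})=-\beta_k$, we have
$\bs_{i_k}\circ\tw_{k-1}=\tw_k\circ\Ad(f_{i_k}^{-\beta_k})$. Therefore
$w(\tau^\mu)=\tw(G\tau^\mu G^{-1})$, where
$G=f_{i_\ell}^{-\beta_\ell}\cdots f_{i_1}^{-\beta_1}$ is the function
$\nu\mapsto F_\ell(-\nu-\rho)$. The coefficient of $\tau^\mu$ in
$G\tau^\mu G^{-1}$ takes the value
$G(\nu)G(\nu+\mu)^{-1}=X_\ell(-\nu-\mu-\rho)$ at $\nu$. Thus
\begin{equation}\label{eq:tau}
 w(\tau^\mu)=T\,\tau^{w(\mu)},\qquad
 T(\nu)=X_\ell\bigl(-w^{-1}(\nu)-\mu-\rho\bigr).
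\end{equation}

\begin{example}
 Let $a_{ij}=-1$, $w=s_is_j$, and $\mu=\Lambda_j$. With $m=m_2(\lambda)$,
 the Serre relation gives
 \[
  X_2(\lambda)=f_i^{m+1}f_jf_i^{-m}=[m+1]_i\,f_if_j-[m]_i\,f_jf_i .
 \]
 The substitution in \eqref{eq:tau} replaces $m$ by $\av_i-1$. Hence
 $T=[\av_i]_i\,f_if_j+[1-\av_i]_i\,f_jf_i$, in agreement with
 Example 2.1 of \cite{K12}.
\end{example}

\subsection{$\mu$-singular vectors and divisibility}\label{sec:div}

\begin{definition}
 A weight vector $x\in M(\lambda)$ is {\em $\mu$-singular} if
 $e_j^{\bra\av_j,\mu+\rho\ket}x=0$ for all $j\in I$.
\end{definition}

Thus $0$-singular means killed by all $e_j$, and $v_\lambda$ is
$\mu$-singular for every $\mu\in P_+$.

\begin{lemma}\label{lem:key}
 Let $x$ be a $\mu$-singular vector of weight $\nu$, and suppose that
 $n=\bra\av_i,\nu+\mu+\rho\ket$ is non-negative. Then
 \begin{enumerate}
  \item[\rm(a)] $f_i^nx$ is $\mu$-singular;
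  \item[\rm(b)] $f_i^nx\in Uf_i^Nx$ for every $N\geq n$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Take $a=\bra\av_i,\mu+\rho\ket$ in \eqref{eq:comm}. Then the left-hand
 side vanishes and $a+p=n$, so
 \[
  \sum_{s=0}^{a}\qbinom{b-n}{s}_i e_i^{(a-s)}f_i^{(b-s)}x=0
  \qquad(b\geq0).
 \]
 For $b=n$ only the term $s=0$ survives, and we get $e_i^af_i^nx=0$. As
 $f_i$ commutes with $e_j$ for $j\neq i$, this proves (a).

 For $b=m+a$ with $m\geq n$, the term $s=a$ is a non-zero multiple of
 $f_i^mx$, and all the other terms lie in $Uf_i^{m+1}x$. Hence
 $f_i^mx\in Uf_i^{m+1}x$ for every $m\geq n$, which proves (b).
\end{proof}

\begin{prop}\label{prop:div}
 For $\lambda\in P_+$ and $0\leq k\leq\ell$, we have
 $F_k(\lambda+\mu)\in U_-F_k(\lambda)$ in $U_-$.
\end{prop}

\begin{proof}
 Consider the following vectors of $M(\lambda)$:
 \[
  x_k=F_k(\lambda+\mu)v_\lambda,\qquad y_k=F_k(\lambda)v_\lambda .
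 \]
 We have $m_k(\lambda+\mu)=\bra\av_{i_k},w_{k-1}(\lambda+\mu+\rho)\ket$.
 By induction on $k$, the weight $\nu_k$ of $x_k$ therefore satisfies
 $\nu_k+\mu+\rho=w_k(\lambda+\mu+\rho)$. So the step from $x_{k-1}$ to
 $x_k$ is exactly the step $x\mapsto f_i^nx$ of Lemma \ref{lem:key}, with
 $i=i_k$ and $n=m_k(\lambda+\mu)$. By part (a), every $x_k$ is
 $\mu$-singular. The case $\mu=0$ shows that $y_k$ is killed by all
 $e_j$, and hence $Uy_k=U_-y_k$.

 Since $M(\lambda)$ is free over $U_-$, it suffices to prove
 $x_k\in U_-y_k$. This is clear for $k=0$. Suppose that
 $x_{k-1}=ay_{k-1}$ with $a\in U_-$, and put $i=i_k$. For large $N$,
 Lemma \ref{lem:ore} gives $f_i^Na\in U_-f_i^{m_k(\lambda)}$, so that
 $f_i^Nx_{k-1}\in U_-y_k$. By part (b) of Lemma \ref{lem:key},
 \[
  x_k\in Uf_i^Nx_{k-1}\subset Uy_k=U_-y_k. \qedhere
 \]
\end{proof}

\subsection{Proof of regularity}\label{sec:proof}

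\begin{theorem}[Kuroki]\label{thm:main}
 For all $w\in W$ and $\mu\in P_+$, the quantum $\tau$-function
 $\tau_{(w(\mu))}$ is regular. That is, $w(\tau^\mu)\,\tau^{-w(\mu)}$ is
 a polynomial in $\{f_i,\av_i\}_{i\in I}$ in the Kac--Moody case, and in
 $\{f_i,q^{\pm\av_i}\}_{i\in I}$ in the $q$-difference case.
\end{theorem}

\begin{proof}
 We show by induction that $X_k\in A^\pa$, starting from $X_0=1$. With
 $i=i_k$, the definition of $X_k$ gives
 \[
  X_k=f_i^{\bra\beta_k,\mu+\rho\ket}
      \bigl(f_i^{\beta_k}X_{k-1}f_i^{-\beta_k}\bigr)
      f_i^{-\bra\beta_k,\rho\ket}.
 \]
 If $X_{k-1}\in A^\pa$, then $X_k\in\tA^\pa$ by Lemma \ref{lem:conj}.
 Projecting Proposition \ref{prop:div} from $U_-$ to $A$, we find that
 $X_k(\lambda)\in A$ for all $\lambda\in P_+$. Hence $X_k\in A^\pa$ by
 Lemma \ref{lem:dense}.

 Finally, the substitution in \eqref{eq:tau} replaces $\av_j$ by
 $-w(\av_j)-\bra\av_j,\mu+\rho\ket$, so it preserves $R$. Therefore
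 $T\in A^\pa$.
\end{proof}

\begin{remark}
 In the Kac--Moody case the integers $d_i$ played no role. The two
 textbook facts that we quoted hold for every GCM, and each braid
 relation among the $\bs_i$ involves only a rank two submatrix of finite
 type. In that case, therefore, Theorem \ref{thm:main} remains true
 without the symmetrizability assumed in \cite{K12}.
\end{remark}

\end{document}
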